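\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\ee}{\mathsf e}
\newcommand{\pd}{p_{\downarrow}}
\newcommand{\pl}{p_{\leftarrow}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}

\title[Singular walks with interacting boundaries]
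{Singular walks with interacting boundaries:\\ large steps and the length variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnet classified, in the endpoint variables $x$ and $y$, the generating
functions of the five genus zero models of quadrant walks with interacting
boundaries. We extend this classification to singular models with forward
steps of any size, whose kernel curves have unbounded genus, and to the
length variable $t$. For all positive step weights and Boltzmann weights,
Bonnet's rational and algebraic families remain the only exceptions. In every
other case the generating function satisfies no algebraic partial
differential equation in $(x,t)$ or in $(y,t)$.
\end{abstract}

\maketitle

\section*{Introduction}

A quadrant walk starts at the origin, takes its steps in a finite set $\cS$
and never leaves $\N^2$. Its generating function $Q(x,y)$ records the endpoint
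with $x,y$ and the length with a third variable $t$. One asks whether $Q$ is
rational, algebraic, or at least \emph{D-algebraic}, that is, a solution of a
polynomial differential equation. For walks with \emph{interacting boundaries}
\cite{TOR,BOR}, which model adsorbing polymers, each step landing on the
$x$-axis receives a \emph{Boltzmann weight} $a>0$, and each step landing on
the $y$-axis a weight $b>0$.

Five of the models with small steps lie in the half-plane $i+j\ge0$ and have a
kernel curve of genus zero. For $a=b=1$ they are not D-finite \cite{MR,MM}.
They are not D-algebraic in $x$ or $y$ \cite{DHRS,BDR}, and Dreyfus and
Hardouin \cite{DH} excluded equations involving derivatives in $t$ as well.
Bonnet \cite{Bon} treated all $a,b>0$ in the variables $x$ and $y$, and found
that the interaction creates one rational and one algebraic family. His proof
uses a rational parametrization of the kernel curve and tables obtained by
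computer algebra. It leaves the variable $t$ open.

The five models belong to a much larger class, with small negative jumps and
arbitrary positive ones, whose harmonic functions were computed by Hoang,
Raschel and Tarrago \cite{HRT}. The law of the number of boundary contacts of
singular random walks is studied in \cite{HR}. We know of no classification
for this class in the presence of Boltzmann weights.

\subsection*{Contribution}
We call a finite set $\cS\subset\Z^2\setminus\{(0,0)\}$ \emph{singular} if all
its steps $(i,j)$ satisfy
\[
 i\ge-1,\qquad j\ge-1,\qquad i+j\ge0,
\]
and if it contains $(1,-1)$, $(-1,1)$ and a step of $\N^2$ (without which no
walk leaves the origin). The singular sets with small steps are, up to
symmetry, the five sets of \cite{Bon}. Two of them play a special role:
\[
 \cS_2=\{(1,-1),(-1,1),(1,0),(0,1)\},\qquad \cS_3=\{(1,-1),(-1,1),(1,1)\}.
\]
A series $f$ is \emph{$(x,t)$-D-algebraic} if its derivatives
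$\partial_x^i\partial_t^jf$, $i,j\ge0$, are algebraically dependent over
$\C(x,y,t)$. This holds as soon as $f$ is D-algebraic in $x$ or in $t$.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $\cS$ be singular, with arbitrary positive step weights and Boltzmann
weights.
\begin{enumerate}
\item If $\cS\subset\cS_2$ and $a+b=ab$, then $Q(x,y)$ is \textbf{rational}.
\item If $\cS=\cS_3$ and $a=b=2$, then $Q(x,y)$ is \textbf{algebraic}.
\item Otherwise $Q(x,y)$ is \textbf{neither $(x,t)$-D-algebraic nor
$(y,t)$-D-algebraic}. In particular it is D-algebraic in none of the
variables $x$, $y$, $t$.
\end{enumerate}
\end{theorem*}

Points (1) and (2) are Bonnet's. Point (3) extends his theorem from five sets
of steps to all singular sets. It also adds the length variable and mixed
equations, which were not covered even for small steps. The proof needs no
parametrization of the kernel curve and no computer calculation.

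\subsection*{Organization of the paper}
Section~\ref{sec:walks} sets up the functional equations.
Section~\ref{sec:strategy} shows that a differential equation restricts the
poles of the coefficients of $Q(x,0)$, and Section~\ref{sec:inhom} deduces the
theorem for $a+b\ne ab$. Section~\ref{sec:hom} treats $a+b=ab$ through a local
$q$-difference equation. It leaves only the weights $a=b=2$, which need the
global argument of Section~\ref{sec:two}. Section~\ref{sec:class} assembles
the classification, and Section~\ref{sec:concl} discusses its limits.

\section{Singular walks and functional equations}\label{sec:walks}

\subsection{Walks with interacting boundaries}
Each step $(i,j)\in\cS$ has a weight $d_{i,j}>0$, and $d_{i,j}=0$ for
$(i,j)\notin\cS$. The weight of a walk is the product of its step weights and
Boltzmann weights. The series $Q(x,y)$ is the sum of
$\mathrm{weight}(w)\,x^iy^jt^n$ over all quadrant walks $w$, where $(i,j)$ is
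the endpoint and $n$ the length. After rescaling $y$ and $t$, we assume
$d_{1,-1}=d_{-1,1}=1$. Put
\begin{gather*}
 S=\sum d_{i,j}x^iy^j=\sum_jA_j(x)y^j=\sum_iB_i(y)x^i,\qquad
 F=Q(x,0),\qquad G=Q(0,y),\\
 A=1-\frac1a,\qquad B=1-\frac1b,\qquad
 \omega=1-A-B=\frac{a+b-ab}{ab},\qquad \lambda=\frac1t .
\end{gather*}
Let $\cO=\Z[d_{i,j},a,b]$ and $\F=\Frac\cO$. Removing the last step of a walk
gives
\[
 Q-1-A(F-1)-B(G-1)=t\bigl(SQ-A_{-1}F/y-B_{-1}G/x\bigr).
\]
As for small steps \cite{BOR,Bon}, we rewrite this as
\begin{equation}\label{eq:main}
 (1-tS)\,Q=\omega+\Bigl(A-\frac{tA_{-1}(x)}y\Bigr)F
 +\Bigl(B-\frac{tB_{-1}(y)}x\Bigr)G .
\end{equation}

\subsection{Transfer matrices}
Following \cite{MR,BDR}, we sort the endpoints by their \emph{level} $i+j$,
which never decreases along a walk. The vectors
$Q_n=([x^{n-j}y^j]Q)_{0\le j\le n}$ satisfy $Q_0=1$ and
\begin{equation}\label{eq:levels}
 (\lambda-T_n)\,Q_n=\sum_{m<n}U_{n,m}Q_m\qquad(n\ge1).
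\end{equation}
Here the matrices $U_{n,m}$ have nonnegative entries in $\cO$, and
\[
 (T_nh)_0=ah_1,\qquad (T_nh)_j=h_{j-1}+h_{j+1}\quad(0<j<n),\qquad
 (T_nh)_n=bh_{n-1}.
\]
Thus $F=\sum f_n(\lambda)x^n$ with $f_n\in\F(\lambda)$. A pole of $f_n$ is
\emph{new} if it is not a pole of $f_0,\dots,f_{n-1}$. Put
$\chi_A(v)=Av-(1-A)/v$, define $\chi_B$ likewise, and note that
\begin{equation}\label{eq:chi}
 \chi_A(v)+\chi_B(1/v)=-\omega\,(v+1/v).
\end{equation}

\begin{lemma}\label{lem:eig}
A new pole of $f_n$ is an eigenvalue of $T_n$. For $v\ne0,\pm1$, the number
$v+1/v$ is an eigenvalue of $T_n$ if and only if
$\chi_A(v)\chi_B(v)=v^{2n}\chi_A(1/v)\chi_B(1/v)$.
\end{lemma}

\begin{proof}
Let $m$ be the first level at which $Q_m$ has a pole at a given point. By
\eqref{eq:levels}, the leading polar coefficient is an eigenvector of $T_m$.
Its entry of index $0$ is nonzero, since that entry determines the others. So
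$m$ is also the first index for which $f_m$ has this pole. Next, an
eigenvector for $v+1/v$ has the form $h_j=c_+v^j+c_-v^{-j}$. The first and
last rows read
\[
 c_+\chi_A(v)+c_-\chi_A(1/v)=0,\qquad
 c_+v^n\chi_B(1/v)+c_-v^{-n}\chi_B(v)=0,
\]
and we take the determinant.
\end{proof}

We write $\rho(v)=\chi_A(v)\chi_B(v)/\bigl(\chi_A(1/v)\chi_B(1/v)\bigr)$.

\subsection{The kernel and its involutions}
Put $z=y/x$, so that $S=z+1/z+O(x)$ lies in $\C[x,z^{\pm1}]$. The symbols
$S_x,S_y$ always denote derivatives in the coordinates $(x,y)$. Define
\[
 p_{i,j}=\frac{d_{i,j}x^iy^j}{S},\quad \pd=\sum_ip_{i,-1},\quad
 \pl=\sum_jp_{-1,j},\quad \gamma_1=A-\pd,\quad \gamma_2=B-\pl .
\]
Since $Q\in\F(\lambda)[[x,y]]$, we may substitute $\lambda=S$ in
\eqref{eq:main}. This gives
\begin{equation}\label{eq:curve}
 \omega+\gamma_1F+\gamma_2G=0\qquad\text{in }\C(z)[[x]].
\end{equation}
The equation
\[
 \frac{S(x,xz)-S(x,xz')}{z-z'}=1-\frac1{zz'}+O(x)=0
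\]
defines an involution $\iota_1\colon(x,z)\mapsto(x,z')$, holomorphic near
$\{0\}\times\C^*$, which preserves $x$ and $S$. In the same way $\iota_2$
preserves $y$ and $S$. The map $\sigma=\iota_2\circ\iota_1$ satisfies
\[
 \sigma(x,z)=\bigl(z^{-2}x+O(x^2),\ z+O(x)\bigr).
\]
We write $f^\sigma$ for $f\circ\sigma$. We shall use four curves:
\[
 C_1=\{\gamma_1=0\},\quad C_2=\{\gamma_2=0\},\quad
 W_1=\{yS_y=0\},\quad W_2=\{xS_x=0\}.
\]
The curve $W_i$ is the fixed locus of $\iota_i$.

On $\R_{>0}^2$ the $p_{i,j}$ form a probability distribution, and $S$ is
strictly convex in $(\log x,\log y)$. Hence $\iota_1$ and $\iota_2$ are
defined on all of $\R_{>0}^2$.

\begin{lemma}\label{lem:pos}
The following statements hold on $\R_{>0}^2$.
\begin{enumerate}
\item $\pd+\pl<1$, \ $xS_x+yS_y>0$, \ $xS_x/S\ge\pd-\pl$ \ and \
$yS_y/S\ge\pl-\pd$.
\item Let $P=(x,y)$, $\iota_1P=(x,uy)$ and $\iota_2P=(u'x,y)$. Then
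\[
 \pd(\iota_1P)=\sum_{j\ge1}p_{i,j}(P)(1+\dots+u^{j-1}),\quad
 \pl(\iota_2P)=\sum_{i\ge1}p_{i,j}(P)(1+\dots+u'^{\,i-1}).
\]
Thus $\pd(\iota_1P)+\pl(\iota_2P)\ge1$, with equality if and only if
$\cS\subset\cS_2$.
\item If $A>0$, each of $C_1$ and $W_1$ is the graph of an analytic function
of $x\in(0,\infty)$, and $S\to\infty$ along it as $x\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) follows from $i+j\ge0$ and the presence of a step in $\N^2$. For
(2), expand $\sum p_{i,j}(u^j-1)/(u-1)=0$; the terms with $j=-1$ contribute
$-\pd(\iota_1P)$. In the sum of the two formulas each $p_{i,j}$ has a
coefficient at least $1$, equal to $1$ exactly for the steps of $\cS_2$. For
(3), the equations are $(1-A)A_{-1}=A\sum_{j\ge0}A_jy^{j+1}$ and
$A_{-1}=\sum_{j\ge1}jA_jy^{j+1}$, whose right sides increase with $y$. A bound
on $S$ bounds $z$ and $1/z$, and then $x$.
\end{proof}

\section{Classification strategy}\label{sec:strategy}

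Our task is to show that the hypothesis
\begin{equation}\label{H}\tag{H}
 F\text{ is $(x,t)$-D-algebraic}
\end{equation}
holds only in the two exceptional cases.

This hypothesis is symmetric in the two coordinates. Indeed, $\C(x,z)$ is a
finite extension of both $\C(x,t)$ and $\C(y,t)$, with $t=1/S$. Consider the
field generated over $\C(x,z)$ by the derivatives of $F$ of order at most $N$.
It does not depend on the coordinates used, and by \eqref{eq:curve} it is the
same for $F$ and $G$. Hypothesis \eqref{H} says that its transcendence degree
is less than $\binom{N+2}2$ for some $N$. So \eqref{H} holds if and only if
$G$ is $(y,t)$-D-algebraic.

Our first tool is Hurwitz's recurrence \cite{Hu} for the coefficients of a
D-algebraic series. We use it as a nonlinear version of the pole test for
D-finiteness of \cite{GE,BMR}.

\begin{lemma}\label{lem:poles}
Under \eqref{H}, there is a nonzero polynomial $\Phi$ in two variables over
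$\F$ such that, for $n$ large, every new pole $\lambda$ of $f_n$ satisfies
$\Phi(n,\lambda)=0$.
\end{lemma}

\begin{proof}
Let $\Psi(Y_{ij})$ be a nonzero relation of least degree between the series
$(x\partial_x)^i\partial_\lambda^jF$. By linear algebra we may take its
coefficients in $\F[x,\lambda]$. The series
$\frac{\partial\Psi}{\partial Y_{ij}}(F)$ are not all zero. Let $m$ be their
least $x$-adic valuation, and $c_{ij}(\lambda)$ their coefficients of $x^m$.
For $n>m$, expand $\Psi(F)=0$ around $\sum_{l<n}f_lx^l$ and extract the
coefficient of $x^{n+m}$. This shows that $\sum c_{ij}\,n^if_n^{(j)}$ is a
polynomial in $\lambda$, $f_0,\dots,f_{n-1}$ and their derivatives. So are the
$c_{ij}$. Let $J$ be the largest $j$ for which some $c_{ij}$ is nonzero.
Comparing pole orders, $\sum_ic_{iJ}(\lambda)n^i$ must vanish at each new pole
of $f_n$. Clearing denominators gives $\Phi$.
\end{proof}

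For $A>\frac12$, let $v_A=\sqrt{(1-A)/A}<1$ be the positive zero of $\chi_A$,
and let $\lambda_A=v_A+1/v_A$.

\begin{lemma}\label{lem:ads}
Let $A>\frac12$ and $\omega\ne0$. Then $T_n$ has an eigenvalue tending to
$\lambda_A$. Under \eqref{H}, some neighbourhood of $\lambda_A$ contains no
pole of any $f_n$.
\end{lemma}

\begin{proof}
By \eqref{eq:chi}, $\rho$ is holomorphic on a small closed disc around $v_A$
and vanishes there only at $v_A$. By Rouch\'e's theorem, $\rho(v)=v^{2n}$ has
solutions in this disc for $n$ large. They differ from $v_A$ and approach it
exponentially fast. A root $\lambda\ne\lambda_A$ of $\Phi(n,\cdot)$, however,
satisfies $|\lambda-\lambda_A|\ge n^{-c}$ for some constant $c$ and all large
$n$. By Lemmas~\ref{lem:eig} and~\ref{lem:poles}, only finitely many poles lie
near $\lambda_A$, and $\lambda_A$ is not one of them.
\end{proof}

\section{The inhomogeneous case: $a+b\neq ab$}\label{sec:inhom}

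\subsection{Weak interaction}
For $\omega>0$, the Perron eigenvalues of the $T_n$ provide new poles.

\begin{proposition}\label{prop:weak}
If $\omega>0$, then \eqref{H} fails.
\end{proposition}

\begin{proof}
Assume \eqref{H} and, by symmetry, $A\ge B$. Let $v_*=1$ if $A\le\frac12$ and
$v_*=v_A$ otherwise, and let $\lambda_*=v_*+1/v_*$. For $h_j=v_*^j$ we have
\[
 T_nh-\lambda_*h=\bigl(a\chi_A(v_*),0,\dots,0,bv_*^n\chi_B(1/v_*)\bigr).
\]
The first entry is nonpositive and the last is negative. So the Perron
eigenvalue $\lambda_n$ of $T_n$ is less than $\lambda_*$. Deleting the extreme
rows and columns gives $\lambda_n\ge2\cos(\pi/n)$. With Lemma~\ref{lem:ads},
we get $\lambda_n\to\lambda_*$ in both cases.

Infinitely many levels are reached by walks. Among them, infinitely many $n$
satisfy $\lambda_n>\lambda_m$ for all reached levels $1\le m<n$. For such $n$
the series $Q_m$, $m<n$, converge near $t=1/\lambda_n$, and the right side of
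\eqref{eq:levels} is a nonzero nonnegative vector at that point. The residue
of $(\lambda-T_n)^{-1}$ at $\lambda_n$ has positive entries. So $\lambda_n$ is
a new pole of $f_n$. If $A>\frac12$, this contradicts Lemma~\ref{lem:ads}.

If $A\le\frac12$, write $\lambda_n=v_n+1/v_n$ with $|v_n|=1$ and
$0<\arg v_n\le\pi/n$. We have $v_n^{2n}=\rho(v_n)$ and $\rho(1)=\pm1$, and
$n\log v_n$ is bounded. Hence, for a suitable determination of $\log\rho$ near
$1$, the meromorphic germ $N(v)=\log\rho(v)/(2\log v)$ satisfies $N(v_n)=n$
for infinitely many of these $n$. Then $\Phi(N(v),v+1/v)$ vanishes
identically, so $N$ is algebraic. But $2N'\log v=\rho'/\rho-2N/v$ now forces
$N'=0$, a contradiction.
\end{proof}

\subsection{Strong interaction}
For $\omega<0$, the poles of interest may lie beyond the radius of convergence
of the lower levels, where cancellations are possible. We show that such
cancellations would give an identity along $C_1$. We then continue this
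identity to small $t$, where positivity applies. The continuation uses the
iteration behind the iterated kernel method \cite{MR} and the compensation
approach \cite{HRT}.

\begin{proposition}\label{prop:strong}
If $\omega<0$, then \eqref{H} fails.
\end{proposition}

\begin{proof}
By symmetry we assume $A\ge B$ and, if $A=B$, that some step has $i\ge1$ and
$j\ge0$. Then $A>\frac12$.

\emph{Step 1: iteration.} For $0<t<\frac12$, the subset $\{S\le1/t\}$ of
$\R_{>0}^2$ projects onto intervals $(0,x_+]$ and $(0,y_+]$. Let $Y(x)$ and
$X(y)$ be the smallest positive solutions of $tS=1$ in $y$ and in $x$. They
are analytic in both variables for $0\le x<x_+$ and $0\le y<y_+$. Their
derivative at $0$ is the root $v<1$ of $v+1/v=1/t$. For $0<x<x_+$ we have
$S_y<0$ at $(x,Y(x))$, hence $S_x>0$. So $Y$ is increasing, $Y(x)<y_+$ and
$X(Y(x))<x$. The iterates of $X\circ Y$ therefore tend to $0$. The symmetric
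statements hold too.

The function $\Gamma_1(x)=\gamma_1(x,Y(x))$ is strictly increasing on
$[0,x_+]$. Indeed, $1/\pd=Y/(tA_{-1})$ is the smallest positive solution $u$ of
\[
 u=1+\sum_{j\ge0}t^{j+1}A_j(x)A_{-1}(x)^j\,u^{j+1},
\]
and the $A_jA_{-1}^j$ are polynomials with nonnegative coefficients, not all
constant. Likewise $\Gamma_2(y)=\gamma_2(X(y),y)$ is strictly increasing.
Equation \eqref{eq:main} gives, as formal series over $\C(v)$,
\begin{equation}\label{eq:iter}
 F(x)=-\frac{\omega+\gamma_2(x,Y)\,G(Y)}{\Gamma_1(x)},\qquad
 G(y)=-\frac{\omega+\gamma_1(X,y)\,F(X)}{\Gamma_2(y)} .
\end{equation}

\emph{Step 2: convergence.} Let $0<|v_0|<1$, and suppose that
$\Gamma_1(0)=t\chi_A(v)$ and $\Gamma_2(0)=t\chi_B(v)$ do not vanish at $v_0$.
Then $F=\mu\cdot(F\circ X\circ Y)+\nu$, with $\mu,\nu$ holomorphic near
$(x,v)=(0,v_0)$. For $N$ large, $f\mapsto\mu\cdot(f\circ X\circ Y)$ is a
contraction on the bounded holomorphic functions on a small bidisc that are
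divisible by $x^N$. Apply this to the equation satisfied by
$(v-v_0)^M\sum_{n\ge N}f_nx^n$, where $M$ clears the poles of
$f_0,\dots,f_{N-1}$ at $v_0$. Its formal solution is unique, so $(v-v_0)^MF$
is holomorphic near $(0,v_0)$. The same holds for $G$.

\emph{Step 3: an identity on $C_1$.} Assume \eqref{H}. By
Lemma~\ref{lem:ads} and Step~2, the $f_n$ are holomorphic on a small closed
disc around $v_A$, and satisfy $|f_n|\le c^{\,n+1}$ on its boundary. By the
maximum principle, $F$ is holomorphic near $(x,\lambda)=(0,\lambda_A)$. At the
point $(x,z)=(0,v_A)$, both $(x,S)$ and $(y,S)$ are local coordinates, and
$\gamma_2=-\omega\ne0$. So by \eqref{eq:curve}, $G$ is holomorphic near
$(0,\lambda_A)$ as well. Restricting \eqref{eq:curve} to $C_1$, we get for
small $x>0$
\begin{equation}\label{eq:onC}
 \gamma_2\,(G-1)+(1-\pd-\pl)=0 .
\end{equation}

\emph{Step 4: continuation.} Let $P=(x_1,y_1)$ be any positive point of $C_1$,
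and $t_1=1/S(P)$. At $P$ we have $\pd=A$ and $\pl<1-A$. So
$t_1^2=p_{1,-1}p_{-1,1}<\frac14$ and $S_x(P)>0$. It follows that $y_1<y_+$,
$X(y_1)<x_1$ and $\iota_2P=(X(y_1),y_1)$. By Lemma~\ref{lem:pos}(2) and our
convention,
\[
 \Gamma_2(y_1)\le B-\sum_{i\ge1}p_{i,j}(P)<0 .
\]
Also $\Gamma_1(x_1)\le\gamma_1(P)=0$, because $Y(x_1)\le y_1$. Hence
$\Gamma_2<0$ on $[0,y_1]$ and $\Gamma_1<0$ on $[0,X(y_1)]$. Step~2 and
finitely many uses of \eqref{eq:iter} now continue $G$ to a neighbourhood of
$[0,y_1]\times\{t_1\}$, with at most a pole along $t=t_1$. Thus $G$ is
meromorphic along the whole positive part of $C_1$, and \eqref{eq:onC} holds
there.

For $x_1$ large, $t_1<1/\max(a,b,2)$, so all the series $Q_n$ converge near
$t_1$. Then $G(\cdot,t_1)$ has nonnegative coefficients and is analytic on
$[0,y_1]$. By Pringsheim's theorem it converges at $y_1$, so $G\ge1$ at $P$.
As $\gamma_2(P)>A+B-1>0$, the left side of \eqref{eq:onC} is positive. This is
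a contradiction.
\end{proof}

\section{The homogeneous case: $a+b=ab$}\label{sec:hom}

From now on $\omega=0$, so that $0<A,B<1$. Put $\gamma=\gamma_1/\gamma_2$. On
$x=0$ we have $S\gamma_1=-S\gamma_2=Az-B/z$. Since $G=-\gamma F$,
$F^{\iota_1}=F$ and $G^{\iota_2}=G$, we obtain
\begin{equation}\label{eq:hom}
 G^\sigma=\alpha\,G,\qquad \alpha=\gamma^{\iota_1}/\gamma=1+O(x).
\end{equation}

\subsection{A local $q$-difference equation}
Fix $z_0\in\C^*$. Put $\lambda_0=z_0+1/z_0$ and $R=\C[[x,z-z_0]]$. A
\emph{branch} is a formal curve $z=z_0+O(x)$. The map $\sigma$ acts on $R$ and
permutes the branches.

Let $v=z+O(x)\in\C(z)[[x]]$ solve $v+1/v=S$. Put $K=\C((v-z_0))$ and
$L=(\Frac R)(v)$. Then
\[
 K\subset L\subset\C((z-z_0))((x))=K((x)).
\]
The map $\sigma$ fixes $K$, and $x^\sigma=qx+O(x^2)$ with $q=v^{-2}$. As $q$
is not a root of unity in $K$, there is a unique $s=x+O(x^2)$ in $K[[x]]$ with
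$s^\sigma=qs$. The derivation $\theta=s\,d/ds$ commutes with $\sigma$.

\begin{lemma}\label{lem:flow}
Some $V\in K^*\theta$ is a derivation of $R$ that is tangent to no branch with
infinite $\sigma$-orbit. If $z_0^2$ has finite order $N$, we may take
$V=\log\sigma^N$.
\end{lemma}

\begin{proof}
If $z_0$ is not a root of unity, the elements $q^n-q$ with $n\ge2$ are units
of $\C[[v-z_0]]$. So $R=\C[[s,v-z_0]]$, and we take $V=\theta$. The only
tangent branch is $v=z_0$, which is stable under $\sigma$.

Otherwise $\tau=\sigma^N$ has a unipotent linear part. Then
$V=-\sum_{n\ge1}(1-\tau)^n/n$ converges to a nonzero derivation of $R$ with
$\exp V=\tau$. A tangent branch is therefore stable under $\tau$. Since $V$
kills $S$ and commutes with $\sigma$, it is $K$-linear and $(Vs)^\sigma=qVs$.
So $Vs\in K^*s$.
\end{proof}

\subsection{Zeros and poles along an orbit}
The next result is a local form of the telescoper criteria of \cite{HS,DH}. We
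prove it directly, by H\"older's method of minimal relations.

\begin{proposition}\label{prop:tel}
Under \eqref{H}, every branch $C$ with infinite orbit satisfies
\[
 \sum_{n\in\Z}\ord_{\sigma^nC}\alpha=0 .
\]
\end{proposition}

\begin{proof}
Multiplying $G$ by a nonzero $g\in\Frac R$ multiplies $\alpha$ by
$g^\sigma/g$ and leaves the sum unchanged. So we may assume that $\alpha$ has
order $0$ along $\sigma^nC$ for $n\ne0$. By Lemma~\ref{lem:flow}, $\theta$
preserves $L$. The element $h=\theta G/G$ satisfies $h^\sigma=h+\beta$ with
$\beta=\theta\alpha/\alpha\in L$.

Let $\delta$ be the derivative in $v$ at fixed $x$. Then $(\theta,\delta)$ is
a basis of $L\partial_x+L\partial_z$. Differentially algebraic elements form a
differential field \cite[Chapter~II]{Ko}. So by \eqref{H} the elements
$\theta^i\delta^jh$ have a nonzero ideal of relations $I\subset L[Y_{ij}]$.

Evaluating on $v$, we see that $[\delta,\theta]\in L\theta$, and that
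$(\delta f)^\sigma=(\delta+c\theta)f^\sigma$ for some $c\in L$. Write
$\Psi\langle f\rangle$ for the value of $\Psi$ at $Y_{ij}=\theta^i\delta^jf$.
Then $\sigma$ extends to $L[Y_{ij}]$ in such a way that
\begin{equation}\label{eq:act}
 \Psi\langle f\rangle^\sigma=\Psi^\sigma\langle f^\sigma-\beta\rangle ,
\end{equation}
and $Y_{ij}^\sigma-Y_{ij}$ is an affine combination of the $Y_{i'j'}$ with
$j'<j$. The ideal $I$ is stable under $\sigma$. Order the variables by
$(j,i)$ and the monomials lexicographically. Let $\Psi\in I$ be monic with the
least leading monomial. Then $\Psi^\sigma=\Psi$. Linearizing \eqref{eq:act} at
$f=h$ shows that the operator
\[
 \cD=\sum_{i,j}\frac{\partial\Psi}{\partial Y_{ij}}\langle h\rangle\,
 \theta^i\delta^j
\]
commutes with $\sigma$.

We claim that $\cD\in K[\theta]$. Let $\partial$ be the derivative in $v$ at
fixed $s$, so that $(\partial f)^\sigma=(\partial+\frac2v\theta)f^\sigma$.
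Write $\cD=\sum c_{ij}\theta^i\partial^j$ with $c_{ij}\in K((s))$, and let $J$
be its order in $\partial$. Commutation gives $c_{iJ}^\sigma=c_{iJ}$, so
$c_{iJ}\in K$. If $J\ge1$, it also gives
\[
 c_{i+1,J-1}-c_{i+1,J-1}^\sigma=\frac{2J}{v}\,c_{iJ}.
\]
The left side has no constant term in $s$, so all the $c_{iJ}$ would vanish.
Hence $J=0$, which proves the claim.

By minimality of $\Psi$, each $\partial\Psi/\partial Y_{ij}$ is thus an element
of $K$, and is zero for $j\ge1$. So $\cD\ne0$ and $g=\cD h$ lies in $L$.
Therefore $\cD\beta=g^\sigma-g$.

Extend $\ord_C$ to a valuation $\nu_0$ of $L$, and put
$\nu_n(f)=\nu_0(f^{\sigma^n})$. The branches contained in $S=\lambda_0$ have
finite orbits, so $C$ is not one of them, and the $\nu_n$ are trivial on $K$.
Suppose $\ord_C\alpha\ne0$. As $V$ is not tangent to $C$, the element
$\theta^i\beta$ has a pole of order $i+1$ at $\nu_0$. Hence $\cD\beta$ has a
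pole at $\nu_0$, and at no other $\nu_n$. But $g$ has poles at finitely many
$\nu_n$, and the extreme ones show that $g^\sigma-g$ has either no such pole
or at least two. This is a contradiction.
\end{proof}

\subsection{Relative position of the zeros}
Bonnet compares the orbits of the zeros of $\gamma_1$ and $\gamma_2$ by
computing his $\sigma$-distance model by model. Here we compare the positive
zeros for all models at once.

\begin{proposition}\label{prop:real}
Assume $\omega=0$ and \eqref{H}. Then either $\cS\subset\cS_2$, or $a=b=2$ and
\begin{equation}\label{eq:RC}
 C_1=W_1\quad\text{and}\quad C_2=W_2\qquad\text{in }\R_{>0}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose $\cS\not\subset\cS_2$ and take $z_0=\sqrt{B/A}$. There $\gamma_1$ and
$\gamma_2$ vanish simply along real analytic branches $C_1$ and $C_2$. Order
such branches by the value of $z$ for small $x>0$. The map $\sigma$ preserves
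this order, since it preserves the half-plane $x>0$ and fixes its boundary.
The function $\pl=z^2/(1+z^2)+O(x)$ increases with $z$. By
Lemma~\ref{lem:pos}(1) it is less than $1-A=B$ on $C_1$. By
Lemma~\ref{lem:pos}(2), applied at the points of $\iota_1C_1$, it is greater
than $B$ on $\sigma C_1$. Hence
\begin{equation}\label{eq:order}
 C_1<C_2<\sigma C_1 .
\end{equation}
So $C_1$ and $C_2$ have distinct infinite orbits. If $z_0\ne1$, the divisor of
$\alpha$ is $C_2-C_1$, which contradicts Proposition~\ref{prop:tel}.

Thus $z_0=1$ and $a=b=2$. The divisor of $\alpha$ is now
$\iota_1C_1-C_1+C_2-\iota_1C_2$, so $\iota_1C_i$ lies in the orbit of $C_i$.
Hence $C_i$ is stable under some $\sigma^n\iota_1$, and this map is conjugate
to $\iota_1$ or $\iota_2$ by a power of $\sigma$. A branch stable under
$\iota_j$ is fixed pointwise, so it is $W_j$. Therefore $C_1$ and $C_2$ are
\emph{walls}, by which we mean branches of the form $\sigma^nW_j$.

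The function $xS_x=1/z-z+O(x)$ decreases with $z$, and $yS_y$ increases. By
Lemma~\ref{lem:pos}(1), $S_x>0$ on $W_1$ and on $C_1$, while $S_y>0$ on $C_2$.
So $W_1<W_2$, $C_1<W_2$ and $W_1<C_2$. As $\iota_2$ reverses the order, the
walls form the sequence
\[
 \dots<W_1<W_2<\sigma W_1<\sigma W_2<\cdots .
\]
By \eqref{eq:order}, $C_1$ and $C_2$ are consecutive in it. So $C_i=W_i$ near
$x=0$, and then on $\R_{>0}^2$ by Lemma~\ref{lem:pos}(3) and its symmetric
version.
\end{proof}

\section{One particular case: $a=b=2$}\label{sec:two}

Throughout this section $a=b=2$ and \eqref{H} holds. We first show that the
logarithmic derivatives of $F$ and $G$ are rational. We then compare their
residues with the Newton polygon of $S$.

\subsection{Rationality of the logarithmic derivatives}

\begin{lemma}\label{lem:finite}
There is a monic $\Delta\in\Z[\lambda]$, with all its roots in
$2\cos(\pi\Q)$, such that $f_n\in\cO[\lambda,1/\Delta]$ for all $n$.
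\end{lemma}

\begin{proof}
By Lemma~\ref{lem:eig}, the eigenvalues of $T_n$ have the form
$2\cos(\pi j/n)$. By Lemma~\ref{lem:poles}, the poles of the $f_n$ have
bounded degree over the finitely generated field $\F$, hence over $\Q$. So
they are finitely many. Let $\Delta$ be the product of their minimal
polynomials. By \eqref{eq:levels}, $f_n$ is the quotient of an element of
$\cO[\lambda]$ by a monic polynomial of $\Z[\lambda]$. The part of this
denominator prime to $\Delta$ divides the numerator in $\C[\lambda]$. Being
monic, it divides it in $\cO[\lambda]$.
\end{proof}

\begin{lemma}\label{lem:local}
For every $z_0$ we can write $\alpha=u\,g^\sigma/g$, where $u\in1+xR$ and $g$
is a product of integer powers of equations of branches.
\end{lemma}

\begin{proof}
For $z_0\ne\pm1$, take $u=\alpha$. Let $z_0=\pm1$. The divisor of $\alpha$ is
$\iota_1C_1-C_1+C_2-\iota_1C_2$. By Proposition~\ref{prop:tel}, it is enough
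to show that $\alpha$ has order $0$ along each branch with finite orbit.
Suppose not. Then $C_1\ne C_2$, and one of them has a finite orbit.

A branch $C$ with finite orbit lies in $S=\lambda_0$. Indeed, $V=\log\sigma$
is tangent to $C$ and kills $S$. If $S$ were not constant on $C$, then $V$
would vanish on $C$, so $\iota_1=\iota_2$ on $C$. Both maps would then fix $C$
pointwise, giving $S_x=S_y=0$ on $C$, which is absurd.

By the Morse lemma with a parameter, there are coordinates $(x,\zeta)$ in which
$S-\lambda_0-\zeta^2$ depends only on $x$, and $\iota_1$ sends $\zeta$ to
$-\zeta$. Since $S=\lambda_0$ contains a branch,
$S-\lambda_0=\zeta^2-m(x)^2$ with $m\in x\C[[x]]$. If $m=0$, the only branch
with finite orbit is $W_1$, along which $\alpha$ has order $0$. So $m$ has a
finite valuation $\ell\ge1$. Each $C_i$ is one of the branches $\zeta=\pm m$
or has an infinite orbit. In the second case its orbit contains $\iota_1C_i$
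by Proposition~\ref{prop:tel}, so it is a wall.

Both involutions are the identity modulo the ideal
$(xS_x,yS_y)=(\zeta,x^{2\ell})$. Hence every wall has the form
$\zeta=O(x^{2\ell})$. Moreover $x^\sigma/x-1$ lies in this ideal, because
$x^{\iota_2}/x=z/z^{\iota_2}$. Thus $C_i$ is given by
$\zeta=\zeta_i(x)=c_ix^\ell+O(x^{\ell+1})$ with $c_1\ne c_2$, and
\[
 \gamma=U\,\frac{\zeta-\zeta_1}{\zeta-\zeta_2},\qquad U\in-1+xR,\qquad
 U^{\iota_1}/U\in1+x\zeta R .
\]
Now substitute $x=\varepsilon^2\xi$ and
$\zeta=(\varepsilon^{2\ell}+m(x)^2)^{1/2}=\varepsilon^\ell(1+O(\varepsilon))$.
Then $S-\lambda_0=\varepsilon^{2\ell}$, and we let $\sigma$ fix $\varepsilon$.
In $\C[[\varepsilon,\xi]]$ we find $\gamma=-1+O(\varepsilon)$ and
\[
 \xi^\sigma=\xi\bigl(1+c\,\varepsilon^\ell+O(\varepsilon^{\ell+1})\bigr),\qquad
 \alpha=1+2(c_1-c_2)\,\varepsilon^\ell\xi^\ell+O(\varepsilon^{\ell+1}).
\]
Here $c\ne0$, since $x^\sigma/x=z^{-2}$ on $x=0$. Divide \eqref{eq:hom} by
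$\varepsilon^\ell$ and solve it by induction on the powers of $\xi$. This
shows that $G\in\C[[\varepsilon,\xi]]$, and that its value $G_0$ at
$\varepsilon=0$ satisfies $c\,\xi G_0'=2(c_1-c_2)\xi^\ell G_0$. So
$F=-G/\gamma$ reduces to $\exp(c'\xi^\ell)$ with $c'\ne0$. In other words,
\[
 \lim_{\lambda\to\lambda_0}(\lambda-\lambda_0)^nf_{n\ell}(\lambda)
 =\frac{c'^{\,n}}{n!}\qquad(n\ge0).
\]
By Lemma~\ref{lem:finite}, these numbers lie in $\cO[1/M]$ for a single
integer $M\ge1$. The finitely generated ring $\cO[1/M,1/c']$ then contains
$\Q$, which is impossible.
\end{proof}

We now use a function field version of the Borel--Dwork argument \cite{Dw}.

\begin{proposition}\label{prop:rat}
We have $\partial_xF/F\in\C(x,t)$ and $\partial_yG/G\in\C(y,t)$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $w=x\partial_xF/F=\sum w_n(\lambda)x^n$. Let
$\lambda_0=z_0+1/z_0$ be a root of $\Delta$. We first show that
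\begin{equation}\label{eq:mero}
 w\in\Frac\C[[x,\lambda-\lambda_0]].
\end{equation}
Let $\tau=\sigma^N=\exp V$ be as in Lemma~\ref{lem:flow}, and let $G_1=G/g$
with $g$ as in Lemma~\ref{lem:local}. Then $G_1^\tau=u_NG_1$ with
$u_N\in1+xR$. The element
\[
 h_0=\sum_{n\ge0}\frac{(1-\tau)^n}{n+1}\log u_N\in xR
\]
satisfies $(\tau-1)h_0=V\log u_N=(\tau-1)(VG_1/G_1)$. So $VG_1/G_1-h_0$ lies
in $K$, and it is zero since it vanishes at $x=0$. It follows that $VF/F$ and
$w=xVF/(F\,Vx)$ lie in $\Frac R$. If $z_0\ne\pm1$, this is \eqref{eq:mero}. If
$z_0=\pm1$, we add that $w$ is fixed by $\iota_1$, whose invariant ring is
$\C[[x,S-\lambda_0]]$.

Consider the determinants $H_n=\det(w_{i+j})_{0\le i,j\le n}$, which lie in
$\C[\lambda,1/\Delta]$. By \eqref{eq:mero} and Weierstrass division, $w$ is
the sum of an element of $\C((\lambda-\lambda_0))(x)$ and of a series whose
coefficients have poles of bounded order at $\lambda_0$. The Hankel matrix of
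the first term has bounded rank, and its entries have poles of order $O(n)$.
Expanding by columns, $H_n$ has a pole of order $O(n)$ at each root of
$\Delta$. On the other hand, if all steps have $i\le M$, then $w_n$ vanishes
at $t=0$ to order at least $n/M$. So $H_n$ vanishes there to order at least
$n(n+1)/M$. Hence $H_n=0$ for all large $n$, and $w$ is rational by
Kronecker's criterion.
\end{proof}

\subsection{Residues and the Newton polygon}
We now assume \eqref{eq:RC} as well. On $C_1=W_1$ we have $\pd=\frac12$ and
$\sum jp_{i,j}=0$. Together with the symmetric statement, this gives
\begin{equation}\label{eq:abs}
 \sum(|j|-1)\,p_{i,j}=0\ \text{ on }C_1,\qquad
 \sum(|i|-1)\,p_{i,j}=0\ \text{ on }C_2 .
\end{equation}

Let $\K$ be the field of Puiseux series in $t$. For $\xi\in\K^*$ write
$\xi\sim\bar\xi\,t^{-\deg\xi}$. The curve $E=\{tS=1\}\subset(\K^*)^2$ is
smooth, since $1/t$ is not a critical value of $S$. Let $e_1(\xi)$ and
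$e_2(\eta)$ be the residues of $\partial_xF/F$ at $\xi$ and of
$\partial_yG/G$ at $\eta$. These functions have finite support. For
$P=(\xi,\eta)\in E$, put $m_1=\ord_P(x-\xi)$ and $m_2=\ord_P(y-\eta)$. By
smoothness, $\min(m_1,m_2)=1$. The logarithmic differential of
$\gamma_1F=-\gamma_2G$ is an identity of rational forms on $E$. Its residue at
$P$ is
\begin{equation}\label{eq:res}
 m_1e_1(\xi)+\ord_P\gamma_1=m_2e_2(\eta)+\ord_P\gamma_2 .
\end{equation}

Let $\Pi$ be the convex hull of $\cS$. Its boundary meets the positive
half-axes at points $(k_1,0)$ and $(0,k_2)$. A walk of length $n$ ending at
$(i,0)$ has $i\le k_1n$. So $\partial_xF/F$ converges $t$-adically for
$\deg x<1/k_1$. With the symmetric statement, this gives
\begin{equation}\label{eq:small}
 e_1(\xi)=0\ \text{ if }\deg\xi<1/k_1,\qquad
 e_2(\eta)=0\ \text{ if }\deg\eta<1/k_2 .
\end{equation}

Let $\ee$ be an edge of $\Pi$ not containing the origin. We write $S_\ee$ for
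the part of $S$ supported on $\ee$. We scale its outer normal $n=(\mu,\nu)$ so
that $\langle n,\cdot\rangle=1$ on $\ee$. We use the Newton--Puiseux theorem
in the following form, and in the symmetric one.
\begin{itemize}
\item[(N)] Let $\mu>0$ and $\deg\xi=\kappa\mu$ with $\kappa>1$. The leading
coefficients of the roots $\eta$ of $tS(\xi,\eta)=1$ of degree $\kappa\nu$ are
the nonzero roots of $S_\ee(\bar\xi,\cdot)$, with multiplicities. For
$\kappa=1$, the same holds with $S_\ee-1$.
\end{itemize}
We then say that the point $(\xi,\eta)$ has degree $\kappa n$.

Let $r_1=\deg A_{-1}$ and $r_2=\deg B_{-1}$. As $x\to\infty$ along the
positive part of $C_1$, the distribution $(p_{i,j})$ converges, and its limit
charges exactly the steps on some face $\ee_1$ of $\Pi$. The limit satisfies
$\pd=\frac12$ and $\sum jp_{i,j}=0$. So $\ee_1$ is an edge that starts at
$(r_1,-1)$ and has $(k_1,0)$ in its interior. By \eqref{eq:abs},
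\begin{equation}\label{eq:edge}
 \ee_1\text{ carries a step with }j=0\iff
 \ee_1\text{ carries a step with }j\ge2 .
\end{equation}
Symmetrically, there is an edge $\ee_2$ from $(-1,r_2)$ through $(0,k_2)$.

\begin{lemma}\label{lem:one}
The edges $\ee_1$ and $\ee_2$ are distinct.
\end{lemma}

\begin{proof}
Suppose that both equal $\ee=[(r_1,-1),(-1,r_2)]$. As $k_1>0$, we may assume
$r_2\ge2$. By \eqref{eq:edge}, $(k_1,0)$ is a step. Hence $r_1\ge2$, and
$(0,k_2)$ is a step too. The slope of $\ee$ and its inverse are then integers,
so the slope is $-1$. Thus
\[
 S_\ee=x^{D-2}H(z)/z=y^{D-2}H(z)/z^{D-1},
\]
where $H$ has degree $D\ge3$, nonnegative coefficients and $H(0)>0$. Scaling
$x$ and $y$, we may assume in this proof that $H$ is monic with $H(0)=1$. At
the points of degree $n=(1,1)/(D-2)$, the functions $\gamma_1$ and $\gamma_2$
reduce to $\frac12-1/H$ and $\frac12-z^D/H$.

For $u\in\C^*$, let $(D-2)\,\varepsilon_i(u)$ be the real part of
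$\sum e_i(\xi)$, summed over the $\xi$ of degree $1/(D-2)$ with
$\bar\xi^{\,2-D}=u$. Sum \eqref{eq:res} over the points of degree $n$ with a
given ratio $z=\bar\eta/\bar\xi$. Multiplicities add up under reduction, so we
get an equality of real divisors on $\C$:
\begin{equation}\label{eq:div}
 \dv(H-2)+\sum_u\varepsilon_1(u)\dv(H-uz)
 =\dv(H-2z^D)+\sum_u\varepsilon_2(u)\dv(H-uz^{D-1}).
\end{equation}
(None of these polynomials vanishes at $0$ or at a root of $H$.) Comparing
degrees, $\sum\varepsilon_1$ and $\sum\varepsilon_2$ have a common value
$\Sigma$.

\emph{The roots of $H$ lie on the unit circle.} By \eqref{eq:div}, the real
part of
\begin{multline*}
 \Lambda=\log\Bigl(1-\frac H2\Bigr)-\log\Bigl(1-\frac H{2z^D}\Bigr)\\
 +\sum_u\varepsilon_1(u)\log\Bigl(1-\frac H{uz}\Bigr)
 -\sum_u\varepsilon_2(u)\log\Bigl(1-\frac H{uz^{D-1}}\Bigr)
\end{multline*}
equals $(D+(D-2)\Sigma)\log|z|$ plus a constant. If $D+(D-2)\Sigma=0$, then
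$\Lambda$ vanishes identically near each root of $H$. Expanding it to first
order in $H$, we see that $H$ divides a polynomial $z^D+cz^{D-1}+c'z-1$. This
is impossible, as $H$ is monic of degree $D$ with $H(0)=1$. So all roots of
$H$ have the same modulus, which must be $1$.

\emph{Some $\varepsilon_1(u)$ is not an integer.} On $(0,\infty)$, the
functions $H/z$ and $H/z^{D-1}$ have unique critical points $z_1<z_2$, which
are nondegenerate minima. By \eqref{eq:RC}, these are the unique positive
roots of $H-2$ and $H-2z^D$, both simple. So \eqref{eq:div} gives
$\varepsilon_1(H/z)=\varepsilon_2(H/z^{D-1})$ at every positive
$z\ne z_1,z_2$, and $1+2\varepsilon_1=\varepsilon_2$ at $z_1$. Starting from
$z_1$, apply alternately the decreasing involutions that preserve $H/z^{D-1}$
and $H/z$. This produces infinitely many distinct points outside $[z_1,z_2]$,
all with the same value of $\varepsilon_2$ as $z_1$. That value is therefore
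$0$, and $\varepsilon_1=-\frac12$ at $z_1$.

Now choose $u$ of least modulus such that $\varepsilon_1(u)$ or
$\varepsilon_2(u)$ is not an integer. By the symmetry $z\mapsto1/z$, say it is
$\varepsilon_1(u)$. If a monic polynomial of degree $D$ with constant term $1$
has all its roots on the unit circle, its coefficients of $z$ and $z^{D-1}$
are conjugate. This holds for $H$, hence fails for $H-uz$. So $H-uz$ has a
root $z$ with $|z|>1$. This root is simple, because
$\operatorname{Re}(zH'/H)>D/2>1$ outside the unit circle. By \eqref{eq:div},
$\varepsilon_2(uz^{2-D})$ is not an integer, which contradicts the choice
of $u$.
\end{proof}

\begin{proposition}\label{prop:S3}
If $a=b=2$, and \eqref{H} and \eqref{eq:RC} hold, then $\cS=\cS_3$.
\end{proposition}

\begin{proof}
\emph{Step 1: the edges $\ee_1$ and $\ee_2$.} Let $n_1=(1/k_1,\nu_1)$ be the
normal of $\ee_1$. By Lemma~\ref{lem:one}, $\ee_1$ contains neither $(0,k_2)$
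nor a step with $i=-1$. So at a point of degree $n_1$ we have $e_2(\eta)=0$
and $\gamma_2\ne0$, and \eqref{eq:res} reads $m_1e_1(\xi)=-\ord_P\gamma_1$.
If one point of degree $n_1$ above $\xi$ is a zero of $\gamma_1$, then all of
them are. They then coincide, because $\gamma_1=0$ means
$\eta=2tA_{-1}(\xi)$.

The positive part of $C_1=W_1$ provides such a zero, with $m_1=2$ by strict
convexity. By (N), $\ee_1$ has height $2$. With \eqref{eq:edge} and symmetry,
\[
 S_{\ee_1}=c_1\frac{x^{r_1}}y+c_1'x^{s_1}y,\qquad
 S_{\ee_2}=c_2\frac{y^{r_2}}x+c_2'y^{s_2}x,\qquad r_i+s_i=2k_i,
\]
with $c_i,c_i'>0$. By Hensel's lemma, the zeros of $\gamma_1$ of degree $n_1$
are simple, and there is one for each solution of
$4c_1c_1'\bar\xi^{\,2k_1}=1$. Call their abscissas \emph{special}. Among the
$\xi$ of degree $1/k_1$, we have $e_1(\xi)=-\frac12$ if $\xi$ is special and
$e_1(\xi)=0$ otherwise. The same holds for $e_2$.

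\emph{Step 2: the edges in between.} Let $\ee$ be an edge between $(s_1,1)$
and $(1,s_2)$, with normal $n=(\mu,\nu)$. By symmetry assume
$k_1\mu\ge k_2\nu$. Then $\mu>0$ and $\kappa=1/(k_1\mu)>1$. Take a special
$\xi$ and any point $(\xi,\eta)$ of degree $\kappa n$. The line
$\langle\kappa n,\cdot\rangle=1$ meets the boundary of $\Pi$ at $(k_1,0)$ and
at a point between $\ee$ and $(0,k_2)$. So $\langle\kappa n,\cdot\rangle<1$ on
the steps with a negative coordinate, and $\gamma_1,\gamma_2$ do not vanish at
our point. By \eqref{eq:res}, $e_2(\eta)\ne0$. By \eqref{eq:small},
$k_1\mu=k_2\nu$, and $\eta$ is special. Then \eqref{eq:res} gives $m_1=m_2$,
so both equal $1$.

Hence there is at most one such edge, which we call the \emph{middle edge},
and its normal has positive coordinates. A special $\eta$ is determined by
$\bar\eta$. So (N) and quasi-homogeneity show that every nonzero root $y_0$ of
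$S_\ee(1,\cdot)$ is simple and satisfies
\begin{equation}\label{eq:first}
 c_1c_1'=c_2c_2'\,y_0^{\,r_2+s_2}.
\end{equation}

\emph{Step 3: among $\ee_1$, $\ee_2$ and the middle edge, at most one has a
normal with positive coordinates.} Suppose that $(\mu,\nu)$ and $(\mu',\nu')$
are two such normals, with $\nu/\mu<\nu'/\mu'$. Then $\mu'<1/k_1$ and
$\nu<1/k_2$. Choose $\xi$ of largest degree with $e_1(\xi)\notin\Z$. All the
edge polynomials concerned have simple roots. So \eqref{eq:small} and (N) give
a point $(\xi,\eta)$ with $m_1=1$ and $\deg\eta=(\nu'/\mu')\deg\xi$. By
\eqref{eq:res}, $e_2(\eta)\notin\Z$. In the same way we find $(\xi',\eta)$
with $m_2=1$ and $\deg\xi'=(\mu/\nu)\deg\eta>\deg\xi$. Then
$e_1(\xi')\notin\Z$, a contradiction.

\emph{Step 4: there is no middle edge.} Suppose that there is one, $\ee$. By
Step~3, $\nu_1\le0$. If $\deg\xi>1/k_1$, then (N) gives a point $(\xi,\eta)$
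of degree $\kappa n_1$ with $\kappa>1$. There $\deg\eta\le0$, $\deg\pd>0$ and
$\deg\pl<0$, so \eqref{eq:res} gives $e_1(\xi)=0$. Thus $e_1$, and likewise
$e_2$, takes only the values $0$ and $-\frac12$. By \eqref{eq:res}, a zero of
$\gamma_1$ with $m_1=m_2=1$ is then a zero of $\gamma_2$.

Let $y_0$ be a nonzero root of $S_\ee(1,\cdot)$. The complex curve
$S=2A_{-1}(x)/y$ has the same polynomial as $S$ on the edge $\ee$. So one of
its irreducible components $Z$ has a place where $x\to\infty$ and
$y\sim y_0x^{\vartheta}$, with
\[
 \vartheta=\frac{s_1-1}{s_2-1}=\frac{r_1+s_1}{r_2+s_2}=\frac{r_1+1}{r_2+1}.
\]
As $y_0$ is simple, neither $S_x$ nor $S_y$ vanishes identically on $Z$.

We claim that $xA_{-1}(x)=yB_{-1}(y)$ on $Z$. If $S$ is not constant on $Z$,
then $E$ contains a generic point of $Z$. There $\gamma_1=0$ and $m_1=m_2=1$,
so $\gamma_2=0$ and the claim follows. If $S$ is constant on $Z$, then $y$ is
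proportional to $A_{-1}(x)$. So $\vartheta=r_1$, which forces $r_1=r_2=1$.
Then $Z$ is the line $y=y_0x$, on which $S=2/y_0$. Letting $x\to0$ gives
$y_0^2=1$, and the claim holds again.

The leading terms in the claim give $c_1=c_2y_0^{r_2+1}$. With
\eqref{eq:first}, we get $c_1'=c_2'y_0^{s_2-1}$. The polynomial
$S_\ee(1,y)/y=c_2'y^{s_2-1}+\dots+c_1'$ has simple roots, so it equals
$c_2'y^{s_2-1}-c_1'$. This contradicts $c_1'>0$.

\emph{Step 5: conclusion.} We now have $s_1=s_2=1$. By Step~3 and symmetry,
the first coordinate of the normal of $\ee_2$ is nonpositive. This means
$r_2=1$, so $\ee_2$ is horizontal and all steps have $j\le1$. By
\eqref{eq:abs}, no step has $j=0$. By Step~1, $(0,1)\notin\cS$, so no step has
$i=0$. By \eqref{eq:abs} again, no step has $i\ge2$. Hence $\cS=\cS_3$.
\end{proof}

\section{Classification}\label{sec:class}

\begin{theorem}\label{thm:main}
Let $\cS$ be singular, and let the weights $d_{i,j}$, $(i,j)\in\cS$, and $a,b$
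be positive.
\begin{enumerate}
\item If $\cS\subset\cS_2$ and $a+b=ab$, then $Q(x,y)$ is rational.
\item If $\cS=\cS_3$ and $a=b=2$, then $Q(x,y)$ is algebraic and not rational.
\item Otherwise, $Q(x,0)$ and $Q(x,y)$ are not $(x,t)$-D-algebraic, and
$Q(0,y)$ and $Q(x,y)$ are not $(y,t)$-D-algebraic.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two points are proved in \cite[Section~5.3]{Bon}. With our
normalization, the series found there are respectively
\[
 F=\Bigl(1-x\,\frac{a\,d_{1,0}t+ab\,d_{0,1}t^2}{1-ab\,t^2}\Bigr)^{-1}
 \qquad\text{and}\qquad
 F=\Bigl(1-\frac{4d_{1,1}t^2x^2}{1-4t^2}\Bigr)^{-1/2}.
\]
The formulas for $G$ are symmetric, and \eqref{eq:main} then gives $Q$.

Suppose that $Q$ is $(x,t)$-D-algebraic. Take an equation with polynomial
coefficients, divide it by the largest possible power of $y$, and set $y=0$.
This gives \eqref{H}. By the symmetry of \eqref{H}, the failure of any
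assertion in (3) thus implies \eqref{H}. Propositions~\ref{prop:weak}
and~\ref{prop:strong} then give $a+b=ab$. By Proposition~\ref{prop:real},
either $\cS\subset\cS_2$, or $a=b=2$ and \eqref{eq:RC} holds. In the second
case $\cS=\cS_3$ by Proposition~\ref{prop:S3}.
\end{proof}

\begin{corollary}\label{cor:spec}
Assume that we are in case \textup{(3)}. If $t_0$ is transcendental over $\F$,
then $Q(x,0)|_{t=t_0}$ is not D-algebraic in $x$. If $y_0\in\C$ and $x_0$ is
transcendental over $\F(y_0)$, then $Q(x_0,y_0)$ is not D-algebraic in $t$.
\end{corollary}

\begin{proof}
A differential equation for a series may be taken over any field containing
its coefficients. So we may replace the transcendental number by a variable.
This proves the first assertion, and the second for $y_0=0$. If $y_0\ne0$ and
$Q(x,y_0)$ is D-algebraic in $t$, then so is its specialization $G(y_0)$. By
\eqref{eq:main}, so is $F$, a contradiction.
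\end{proof}

\section{Conclusion and comments}\label{sec:concl}

\subsection{Sharpness}
Derivatives in $x$ and $y$ cannot be allowed together in
Theorem~\ref{thm:main}. Indeed, \eqref{eq:main} shows that
$\partial_x^2\partial_y^2$ kills $xy(1-tS)Q$.

Nor can the hypothesis on $t_0$ be dropped from Corollary~\ref{cor:spec}, even
for small steps. Take $\cS_3$ with unit weights, $a=b=3$ and $t_0=\frac13$.
Only even levels are reached. For $n\ge2$ the matrix $T_n$ has row sums
$3,2,\dots,2,3$, hence spectral radius less than $3$. So the series $Q_n$
converge at $t_0$, and \eqref{eq:levels} shows that all their entries equal
$1$ for $n$ even. Thus
\[
 Q(x,y)\big|_{t=1/3}=\frac{1+xy}{(1-x^2)(1-y^2)},
\]
although this model falls under case (3). By \cite{BDR}, no such value of
$t\in(0,\frac12]$ exists for the five unweighted models without interaction.

\subsection{Remaining questions}
For a given $y_0$, Corollary~\ref{cor:spec} leaves out countably many values
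of $x_0$. In particular we do not settle the nature of $Q(1,1)$ for every
choice of weights. We also do not treat sets with longer backward steps, or
sets that lack one of the steps $(1,-1)$ and $(-1,1)$. In the first case
\eqref{eq:main} acquires further unknown series. In the second case the $f_n$
are polynomials in $t$, so Lemma~\ref{lem:poles} gives no information.

\end{document}
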